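\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[The Gibbs Sampler on Doubly Stochastic Matrices]{The Gibbs Sampler on Doubly Stochastic Matrices Mixes in Order $n^{3}$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We prove that the Gibbs sampler on $n$ by $n$ doubly stochastic matrices has mixing time of order $n^{3}$. This answers a question of Chatterjee, Diaconis and Sly, and supplies matching bounds left open by Smith. More generally, the mixing time on $m$ by $n$ continuous contingency tables with constant margins has order $m^{2}n$ whenever $n^{\epsilon}\le m\le n$. We also find the mixing time from every individual starting point up to a factor $n^{o(1)}$.

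\section{Introduction}

Sampling a nonnegative matrix with given row and column sums is a basic task in statistics. It underlies the volume test for contingency tables \cite{DiEf85}, the rounding algorithms for integer tables \cite{DKM97}, and Bayesian inference for Markov chains with a known stationary distribution \cite{CDS10}. The simplest method is a Gibbs sampler that refreshes one $2$ by $2$ submatrix at a time, and we ask how long it must be run.

We measure convergence by the \textit{total variation distance} $\|\mu-\nu\|_{TV}=\sup_{A}|\mu(A)-\nu(A)|$. Writing $\mathcal{L}(X)$ for the law of $X$, a chain $X_t$ with stationary distribution $\pi$ has \textit{mixing time}
\[
\tau_{\mathrm{mix}}=\min\Big\{t:\ \sup_{X_0}\|\mathcal{L}(X_t)-\pi\|_{TV}\le \tfrac14\Big\}.
\]

For $2\le m\le n$, let $M_{m,n}$ be the set of nonnegative real $m$ by $n$ matrices with all row sums $n$ and all column sums $m$. We call its elements \textit{tables}, and write $\pi$ for the uniform distribution on it. The average entry of a table $x$ is $1$, and its largest entry $\|x\|_\infty$ is at most $m$. A step of the Gibbs sampler picks two distinct rows and two distinct columns uniformly at random, and resamples the four entries where they meet uniformly, given all the other entries.

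After division by $n$, the set $M_{n,n}$ is the Birkhoff polytope of doubly stochastic matrices. Chatterjee, Diaconis and Sly asked for the running time of the sampler in this case \cite[Section 1.2]{CDS10}. Smith \cite{Smit11b}, building on his work on the simplex \cite{Smit11a}, proved that the narrow case $m=2$ mixes in order $n\log n$ steps. He presented it as a step toward two chains for which matching bounds were not known: Kac's walk on the orthogonal group, and the sampler on doubly stochastic matrices. For the latter he reported a polynomial upper bound \cite{Smit12}. The order of mixing for Kac's walk was found recently \cite{PiSm26,Liu26,Jian26}. We settle the other problem.

\begin{thm}[Convergence Rate for Doubly Stochastic Matrices]\label{ThmBirkhoff}
Let $m=n$. There is an absolute constant $C$ such that, for all sufficiently large $n$ and all $T\ge Cn^{3}$,
\[
\sup_{X_0}\|\mathcal{L}(X_T)-\pi\|_{TV}\le n^{-2},
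\]
and conversely, for $T\le n^{3}/16$,
\[
\sup_{X_0}\|\mathcal{L}(X_T)-\pi\|_{TV}\ge 1-\frac{72}{n}.
\]
\end{thm}

The samplers on the simplex and on narrow tables mix in about the time needed to touch every coordinate. Here that time is of order $n^{2}\log n$, and the mixing time is much longer. The reason is that a large entry loses only a bounded amount, on average, each time it is updated. Our second theorem shows that this is essentially the only further obstruction. It contains Theorem \ref{ThmBirkhoff} as the case $m=n$, $\epsilon=\frac12$.

\begin{thm}[Convergence Rate from Every Starting Point]\label{ThmTables}
Fix $0<\epsilon<1$. There is a constant $C=C(\epsilon)$ such that the following hold for all sufficiently large $n$ and all $n^{\epsilon}\le m\le n$. For every $X_0=x\in M_{m,n}$ and $T\ge Cmn(\|x\|_\infty+n^{\epsilon})$,
\[
\|\mathcal{L}(X_T)-\pi\|_{TV}\le n^{-2},
\]
and conversely, for $T\le \frac1{40}mn(\|x\|_\infty+\log n)$,
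\[
\|\mathcal{L}(X_T)-\pi\|_{TV}\ge \tfrac12 .
\]
If $x$ is a vertex of $M_{m,n}$ and $T\le m^{2}n/16$, the distance is at least $1-72/m$. In particular, $\tau_{\mathrm{mix}}$ is of order $m^{2}n$.
\end{thm}

The bounds match up to a constant whenever $\|x\|_\infty\ge n^{\epsilon}$. Started from the flat doubly stochastic matrix, the sampler mixes in $n^{2+o(1)}$ steps, which is almost linear in the number of entries. We do not prove cutoff, and we do not determine the factor $n^{o(1)}$.

To our knowledge, the general theory does not give bounds of this order. Diaconis, Lebeau and Michel \cite{DLM11} study a small-step version of the sampler on a fixed polytope. Kook and Vempala \cite{KoVe26} bound the spectral gap of the coordinate Gibbs sampler on a general convex body. Ascolani, Lavenant and Zanella \cite{ALZ24} prove entropy contraction for well-conditioned strongly log-concave targets, a class that excludes ours. For discrete relatives of the chain, see \cite{CDGJM06,FQW26}.

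The proof of the upper bound combines a drift argument with an entropy inequality. For the latter we condition on Gaussian observations until a product measure appears. This idea comes from work on spin systems and localization schemes \cite{BaBo19,ChEl22}. Our main addition is a way to carry it out in the presence of hard constraints, by adding noise along a sparse random set of moves adapted to the nearby facets. The lower bounds are short first and second moment arguments.

\section{General Strategy and a Drift Lemma}

Fix $\epsilon$, assume $n^{\epsilon}\le m\le n$, and set
\[
\alpha=\epsilon/600,\qquad K=n^{2\alpha}.
\]
Thus $K^{150}=n^{\epsilon/2}\le\sqrt m$, while $K$ grows faster than any power of $\log n$. All statements are for $n$ sufficiently large in terms of $\epsilon$ and any other fixed parameters. The letter $C$ denotes constants that depend only on these parameters. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_{op}$ for the operator norm, and $\langle g(x)\rangle$ for the average of $g(x_e)$ over the $mn$ entries $e$.

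Let $H$ be the space of matrices with zero row and column sums, and put
\[
v(i,k;j,l)=(\ee_i-\ee_k)(\ee_j-\ee_l)^{T}\in H .
\]
A \textit{block} is a set of four entries $B=\{i,k\}\times\{j,l\}$, and $v_B$ is the corresponding matrix, with either sign. Let $P_B$ be the operator that averages a function over chords of $M_{m,n}$ in the direction $v_B$. The transition kernel $P$ is the average of the $P_B$.

A given entry $e=(i,j)$ is updated with probability $h=4/(mn)$. Given that it is, the other row $k\ne i$ and the other column $l\ne j$ are independent and uniform. Write
\[
a=x_{ij},\quad b=x_{il},\quad c=x_{kj},\quad d=x_{kl},\quad p=a\wedge d,\quad q=b\wedge c .
\]
The new value of the entry is $a+U$, where
\begin{equation}\label{EqMove}
U=\lambda q-(1-\lambda)p,\qquad \lambda\text{ uniform on }[0,1].
\end{equation}
Let $\E_e$ denote expectation over $k,l,\lambda$, and let $\Eb$ be the average of $\E_e$ over $e$. Define the \textit{drift} operator $\D=(P-I)/h$, so that $\D g(x_e)=\E_e[g(a+U)-g(a)]$. Under $\E_e$ the variables $b,c$ are independent. The margin constraints give
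\begin{equation}\label{EqMeans}
\E_e b,\ \E_e c,\ \E_e d\le2,\qquad \E_e[bc],\ \E_e[bd]\le 4,\qquad \E_e g(d)\ge\langle g(x)\rangle-\frac2m ,
\end{equation}
the last for any $g$ with $0\le g(u)\le u$. Under $\Eb$, the vectors $(a,b,c,d)$, $(b,a,d,c)$ and $(d,c,b,a)$ have the same law. In particular,
\begin{equation}\label{EqSym}
(a,q)\text{ and }(b,p)\text{ have the same law under }\Eb .
\end{equation}

The analysis in \cite{Smit11b} starts by giving two chains the same $\lambda$. Suppose that within the chosen block two tables differ only slightly, and only in $a$. By \eqref{EqMove}, this coupling leaves the squared difference unchanged if $a>d$, and multiplies it by $\frac43$ in expectation if $a<d$. So we proceed without a coupling, in two phases.

The first phase lasts $O(mn(\|x\|_\infty+K^{3}))$ steps. Section \ref{SecLargest} shows that all entries fall below $K$ and stay there. Section \ref{SecGood} shows that the table then spreads out and acquires a bounded density. In the second phase, the relative entropy decays at rate $1/(K^{150}mn)$. This is proved in Section \ref{SecEntropy}, using a log-Sobolev inequality from Section \ref{SecLSI}.

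We will use the following version of Hajek's drift bound \cite{Haje82}. Write $\Delta Z_t=Z_{t+1}-Z_t$.

\begin{lemma}[Drift]\label{LemmaDrift}
Let $Z_t$ be adapted to $\F_t$, with $Z_0$ deterministic, and let $\zeta$ be a stopping time. Let $\beta>0$, $0<\gamma\le1$ and $z\in\mathbb R$. Assume that on $\{t<\zeta\}$,
\[
|\Delta Z_t|\le\beta,\qquad \E[(\Delta Z_t)^2|\F_t]\le\beta h,\qquad \E[\Delta Z_t|\F_t]\le-\gamma h\ \text{ if }Z_t>z .
\]
Then for $u\ge0$ and every $t$ with $\gamma ht\ge2(Z_0-z)$,
\[
\PP[Z_t>z+\beta+u,\ t\le\zeta]\le(t+1)\exp\Big(-\frac{\gamma u}{2\beta}\Big).
\]
\end{lemma}

\begin{proof}
Put $\theta=\gamma/(2\beta)$. If $s<\zeta$ and $Z_s>z$, then
\[
\E[\exp(\theta\Delta Z_s)|\F_s]\le1-\theta\gamma h+\theta^2\beta h\le \exp(-\theta\gamma h/2).
\]
Split the event according to the last time $s<t$ with $Z_s\le z$. Then $Z_{s+1}\le z+\beta$, and the displayed bound applies at times $s+1,\dots,t-1$. By Markov's inequality, each $s$ contributes at most $\exp(-\theta u)$. The case in which there is no such $s$ contributes at most $\exp(\theta(Z_0-z-u-\gamma ht/2))\le\exp(-\theta u)$.
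\end{proof}

\section{Contraction of the Largest Entry}\label{SecLargest}

An entry has drift $\frac12\E_e[q-p]$. To make this negative for large entries, we show that $\E_e p$ is close to $1$ because little mass stays in large entries, and that $\E_e q$ is bounded away from $1$ because rows do not stay flat. Both statements hold on average over time.

For $A\ge1$, let $\ell_A(x)=\langle(x-A)^+\rangle=1-\langle x\wedge A\rangle$ be the fraction of mass above height $A$.

\begin{lemma}[Shattering]\label{LemmaShatter}
For each fixed $0<\eta<1$ there are a constant $A=A(\eta)\ge1$ and a function $Q$ on $M_{m,n}$ such that
\[
0\le Q(x)\le C\|x\|_\infty,\qquad \D Q\le\eta-\ell_A .
\]
The one-step increments of $Q$ are bounded by $C$ and have second moment at most $Ch$.
\end{lemma}

\begin{proof}
First take any $A\ge1$. Write $\psi(u)=(u-A)^+$, $\ell=\ell_A$ and $Q_A=\langle\psi(x)^2\rangle$. Let $N(u)$ be the fraction of entries exceeding $u$. Averaged over $\lambda$, the variable $U$ has mean $(q-p)/2$ and second moment $(p^2-pq+q^2)/3$. So Taylor's theorem gives
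\begin{equation}\label{EqTaylor}
\D Q_A\le\Eb[\psi(a)q]-\Eb[\psi(a)p]+\tfrac13\Eb[p^2+q^2;\ a+q>A].
\end{equation}

For the first term, let $\ell^{(i)}$ be the average of $\psi$ over row $i$. We have $q\le b\wedge A+\psi(q)$. Here $\E_e[b\wedge A]\le1-\ell^{(i)}+2/m$, and $\E_e\psi(q)\le\int_A^\infty4u^{-2}du$ by independence and Markov's inequality. Since $u(1-u)$ is concave, averaging over rows gives
\[
\Eb[\psi(a)q]\le\ell(1-\ell)+\frac4A+\frac2m .
\]

For the second term, $p=d\wedge A+\psi(p)$ when $a>A$. By \eqref{EqMeans},
\[
\Eb[\psi(a)p]\ge\ell(1-\ell)-\frac2m+\Eb[\psi(a)\psi(p)].
\]

For the third term, apply $u^2\le\frac54\psi(u)^2+5(u\wedge A)^2$ to $p$ and $q$. By \eqref{EqSym}, the $\psi^2$ terms contribute at most $\frac56\Eb\psi(p)^2\le\frac56\Eb[\psi(a)\psi(p)]$. If $a+q>A$, then $a>A/2$ or $q>A/2$. In the first case, bound $(p\wedge A)^2+(q\wedge A)^2$ by $A(d+b)$. In the second, bound it by $2A^2$, and note that the event $q>A/2$ has the same probability as $p>A/2$, which is at most $4N(A/2)/A$. In total, these terms contribute at most $20AN(A/2)$.

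Finally, by the symmetry between $a$ and $d$,
\[
\Eb[\psi(a)\psi(p)]=\tfrac12\Eb[(\psi(a)+\psi(d))\psi(p)]\ge\tfrac12\Eb[\psi(a)\psi(d)]\ge\frac{\ell^2}2-\frac1m .
\]
Inserting these bounds in \eqref{EqTaylor},
\[
\D Q_A\le-\frac{\ell_A^2}{12}+20AN(A/2)+\frac4A+\frac5m .
\]
The error terms are summable over dyadic scales, because
\[
\sum_{k\ge1}2^kN(2^{k-1})\le4\langle x\rangle=4 .
\]
Set $A=2^s$ and $Q=\frac{12}{\eta s}\sum_{k=1}^sQ_{2^k}$. Since $\ell_A$ decreases with $A$, a sufficiently large $s=s(\eta)$ gives
\[
\D Q\le-\frac{\ell_A^2}{\eta}+\frac\eta2\le\eta-\ell_A .
\]
Also $Q\le C\langle x^2\rangle\le C\|x\|_\infty$. As all entries are at most $m$, one step changes $Q$ by at most $C|U|/n\le C$. The second moment bound follows from $\Eb U^2\le\Eb q^2\le\Eb[bc]\le4$.
\end{proof}

Next, define
\[
V_i(x)=\frac1n\sum_j(1-x_{ij})^+=\frac1{2n}\sum_j|x_{ij}-1|,\qquad F(x)=\langle x\wedge1\rangle .
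\]
We compare all the $V_i$ with the single process $y_t\in[0,\frac1{16}]$ given by
\begin{equation}\label{EqProxy}
y_0=0,\qquad \Delta y_t=h\big(\tfrac18F(X_t)-2y_t\big).
\end{equation}

\begin{lemma}[Roughness]\label{LemmaRough}
Every entry $e$ in row $i$ satisfies $\E_eq\le1-V_i/2+C/m$. For each fixed $0<\eta<1$, with probability at least $1-\exp(-\sqrt n)$ we have $V_i(X_t)\ge y_t-\eta$ for all $i$ and all $t\le n^4$.
\end{lemma}

\begin{proof}
Let $R(u)$ and $R'(u)$ be the fractions of entries exceeding $u$ in the row and in the column of $e$. Then
\[
\E_eq\le\Big(1+\frac Cm\Big)\int_0^\infty RR'\le\frac12\Big(1+\frac Cm\Big)\Big(\int_0^\infty R^2+1\Big).
\]
If $b_1,b_2$ are independent uniform entries of row $i$, then
\[
\int_0^\infty R^2=\E[b_1\wedge b_2]=1-\tfrac12\E|b_1-b_2|\le1-V_i
\]
by Jensen's inequality. This proves the first claim.

Given the block, $a+U$ is uniform on an interval of length at least $p$. Hence $|a+U-1|$ has mean at least $p/4$. Since $p\ge d\wedge1-(1-a)^+$,
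\[
\D V_i\ge\tfrac18\Big(F-\frac2m-V_i\Big)-V_i\ge\tfrac18F-2V_i-\frac1m .
\]
So $y_t-V_i(X_t)$ has expected increment at most $-h\eta/2$ whenever it exceeds $\eta/2$. In one step $V_i$ changes by at most $2/n$, and it changes with probability at most $2/m$. Apply Lemma \ref{LemmaDrift} with $\beta=C/n$, $\gamma=z=\eta/2$ and $u=\eta/4$, and take a union bound.
\end{proof}

An entry can also make a large upward jump, when $b$ and $c$ are both large. The symmetry \eqref{EqSym} shows that such jumps contribute little to a high moment.

\begin{lemma}[High Moments]\label{LemmaMoments}
Let $r\ge3$ be an integer, let $A\ge1$, and put $\mu_e=\frac12\E_e[q-p\wedge A]$. Then $S(x)=\sum_ex_e^r$ satisfies
\[
\D S\le\sum_e\Big(r\mu_ex_e^{r-1}+2x_e^{r-1}+9\cdot2^rA^2x_e^{r-2}\Big).
\]
\end{lemma}

\begin{proof}
Let $U'=\lambda q-(1-\lambda)(p\wedge A)$. Then $U\le U'$ and $-(a\wedge A)\le U'\le q$. By the binomial theorem,
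\[
(a+U)^r\le(a+U')^r\le a^r+ra^{r-1}U'+q^r+2^r\big(a^{r-2}(A^2+q^2)+aq^{r-1}\big).
\]
Now $\E_eU'=\mu_e$ and $\E_eq^2\le\E_e[bc]\le4$. By \eqref{EqSym} and \eqref{EqMeans},
\begin{align*}
\Eb q^r&=\Eb p^r\le\Eb[a^{r-1}d]\le2\langle x^{r-1}\rangle,\\
\Eb[aq^{r-1}]&=\Eb[bp^{r-1}]\le\Eb[a^{r-2}bd]\le4\langle x^{r-2}\rangle .
\end{align*}
Summing over $e$ gives the claim.
\end{proof}

\begin{lemma}[Smallness]\label{LemmaSmall}
For every starting point $x$ there is a deterministic $t_1\le Cmn(\|x\|_\infty+n^\alpha)$ such that
\[
\PP\big[\|X_t\|_\infty\le K\text{ for all }t_1\le t\le n^4\big]\ge1-n^{-27}.
\]
\end{lemma}

\begin{proof}
Set $r=\lfloor\frac\alpha2\log n\rfloor$ and $\delta=\exp(-100/\alpha)$, so that $2^r\le n^{\alpha/2}$ and $\delta^r\le n^{-33}$. Let $A_0,Q_0$ be given by Lemma \ref{LemmaShatter} with parameter $\frac12$. Since $1-\ell_{A_0}\le A_0F$,
\begin{equation}\label{EqQzero}
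\D Q_0\le A_0F-\tfrac12 .
\end{equation}
Then put $\eta=\delta^2/(512A_0)$, and let $A,Q$ be given by Lemma \ref{LemmaShatter} with parameter $\eta$. The numbers $\delta,A_0,\eta,A$ depend only on $\epsilon$. Define a moving barrier by
\begin{gather*}
w_0=\|x\|_\infty\vee n^\alpha,\qquad w_{t+1}=(w_t+hs_t)\vee n^\alpha,\\
s_t=\frac{\ell_A(X_t)+\eta}\delta-\frac{\delta y_t}4\in\Big[-1,\frac2\delta\Big].
\end{gather*}
Let $\zeta$ be the first time at which $\|X_t\|_\infty>w_t/\delta$ or $\min_iV_i(X_t)<y_t-\eta$.

We first show that $\zeta$ is large. Let $t<\zeta$, drop the time index, and consider the term of Lemma \ref{LemmaMoments} belonging to an entry $e$ with value $a$. If $a\ge\delta w$, then $a\ge A$, so $p\wedge A=d\wedge A$. Lemma \ref{LemmaRough} and \eqref{EqMeans} give $\mu_e\le\ell_A/2-(y-\eta)/4+C/m$. Since $r\to\infty$, $2^r/a\to0$ and $\delta w\le a\le w/\delta$, the term is at most
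\[
ra^{r-1}\Big(\ell_A+\eta-\frac y4\Big)\le\frac{rs}{w}a^r .
\]
If $a<\delta w$, we use $\mu_e\le1$. The term is then at most $2r(\delta w)^{r-1}\le\frac{rs}wa^r+(\delta w)^r$. Therefore
\[
\E[S(X_{t+1})|\F_t]\le\Big(1+\frac{hrs_t}{w_t}\Big)S(X_t)+4(\delta w_t)^r .
\]
The barrier $w_{t+1}$ is $\F_t$-measurable, and $w_{t+1}^r\ge w_t^r(1+hrs_t/w_t)$ by Bernoulli's inequality. So before time $\zeta$, the process $\Psi_t=S(X_t)/w_t^r$ has expected increments at most $8\delta^r$. We have $\Psi_0\le mn$, and $\|X_t\|_\infty>w_t/\delta$ forces $\Psi_t>\delta^{-r}$. Optional stopping and Lemma \ref{LemmaRough} give
\[
\PP[\zeta\le n^4]\le(mn+8n^4\delta^r)\delta^r+\exp(-\sqrt n)\le n^{-28}.
\]

We next show that the barrier descends at a constant speed. Let
\[
Z_t=w_t-\frac{\delta y_t}8+\frac{Q(X_t)}\delta+\frac{\delta Q_0(X_t)}{64A_0}.
\]
For $t<\zeta$ we have $w_t-1\le Z_t\le C_1w_t$ for a constant $C_1$. If also $Z_t>2C_1n^\alpha$, then $\Delta w_t=hs_t$. In that case, by \eqref{EqProxy}, \eqref{EqQzero} and Lemma \ref{LemmaShatter},
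\begin{align*}
\frac1h\E[\Delta Z_t|\F_t]&\le\frac{\ell_A+\eta}\delta-\frac{\delta y}4-\frac\delta8\Big(\frac F8-2y\Big)+\frac{\eta-\ell_A}\delta+\frac{\delta(A_0F-\frac12)}{64A_0}\\
&=\frac{2\eta}\delta-\frac\delta{128A_0}=-\frac\delta{256A_0}.
\end{align*}
Apply Lemma \ref{LemmaDrift} with constant $\beta$ and $\gamma$, with $z=2C_1n^\alpha$, and with $u=n^\alpha$. It gives $t_1\le Cmnw_0$ such that, outside the event $\zeta\le n^4$ and a further event of probability $n^{-28}$, we have $Z_t\le Cn^\alpha$ for all $t_1\le t\le n^4$. For these times, $\|X_t\|_\infty\le(Z_t+1)/\delta\le K$.
\end{proof}

\section{Good Tables and Bounded Densities}\label{SecGood}

If $\|x\|_\infty\le K$, then at least a fraction $1/(2K)$ of the entries in each row and in each column are at least $\frac12$. Call $x$ \textit{good} if $\|x\|_\infty\le K$ and, for any three rows, there are at least $K^{-7}n$ columns in which all three entries are at least $\frac18$. Let $\mathcal G$ be the set of good tables.

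\begin{lemma}[Goodness]\label{LemmaGood}
Let $t_2=t_1+3mn$. With probability at least $1-n^{-26}$, we have $X_t\in\mathcal G$ for all $t_2\le t\le n^4$. In particular, $\pi(\mathcal G)\ge1-n^{-26}$.
\end{lemma}

\begin{proof}
Fix distinct rows $i_1,i_2,i_3$. Let $\Gamma_s$ be the fraction of columns whose entries in rows $i_1,\dots,i_s$ are all at least $\frac18$, with $\Gamma_0=1$. Assume $\|x\|_\infty\le K$, and suppose that the entry $(i_s,j)$ is updated. With probability at least $1/(12K^2)$, we have $k\notin\{i_1,i_2,i_3\}$, $q\ge\frac12$ and $\lambda\ge\frac14$. The new value is then at least $\frac18$. A column counted by $\Gamma_s$ is lost with probability at most $3h$ in one step. Hence
\[
\D\Gamma_s\ge\frac{\Gamma_{s-1}}{12K^2}-4\Gamma_s .
\]

Put $g_s=(200K^2)^{-s}$. For $s=1,2,3$ in turn, apply Lemma \ref{LemmaDrift} to $-\Gamma_s$, started at time $t_1+(s-1)mn$ and stopped when $\|X_t\|_\infty>K$ or $\Gamma_{s-1}<g_{s-1}$. Use
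\[
z=-\frac{g_{s-1}}{96K^2},\qquad\gamma=\frac{g_{s-1}}{24K^2},\qquad\beta=\frac6n,\qquad u=g_s .
\]
At each time $t_1+smn\le t\le n^4$, the probability that $\Gamma_s<g_s$ without an earlier stop is at most $2n^4\exp(-nK^{-12}/C)$. A union bound and Lemma \ref{LemmaSmall} give the first claim. The second follows by taking $X_0\sim\pi$ and $t=n^4$.
\end{proof}

\begin{lemma}[Bounded Density]\label{LemmaDensity}
Let $s=\lceil mnK^3\rceil$ and $t_3=t_2+2s$. There is a probability density $f$ with respect to $\pi$ such that $|\log f|\le n^5$ and, as measures,
\[
f\pi\le\mathcal L(X_{t_3})+n^{-3}\pi .
\]
\end{lemma}

\begin{proof}
Divide the time from $t_2$ to $t_3$ into two halves, and note that $s\le n^{2.1}$. While the table is good, each step updates a given entry with $q\ge\frac12$ with probability at least $h/(9K^2)$. So, except with probability $2n^{-26}$, every entry has such an update in the first half. Except with probability $4sn^{-6}$, all $2s$ values of $\lambda$ lie in $[n^{-6},1-n^{-6}]$. By \eqref{EqMove}, $a+U\ge\lambda(a+q)$. On these two events, every entry is therefore at least $\omega=n^{-6(2s+1)}$ throughout the second half.

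The average of $v_Bv_B^T$ over blocks is a multiple of the identity on $H$, and $|v_B|^2=4$. So a uniformly chosen $v_B$ lies outside a given subspace of codimension $k$ in $H$ with probability at least $k/\dim H$. The expected codimension of the span of the moves in the second half is thus at most $mn\exp(-K^3)$.

Let $\Omega$ be the event that the moves in the second half span $H$ and all have chord length $p+q\ge\omega$. We have shown that $\PP[\Omega]\ge1-n^{-3}$. Condition on $X_{t_2+s}$ and on the blocks. Restricted to $\Omega$, the $s$ increments $U$ have a joint density at most $\omega^{-s}$ on $[-m,m]^s$. Choose moves that form a basis of $H$, and integrate out the other increments. Use the upper left $(m-1)(n-1)$ entries as coordinates. In these coordinates the basis has a nonzero integer determinant, and $M_{m,n}$ has volume at most $m^{mn}$. So the measure $\PP[X_{t_3}\in\cdot\,,\Omega]$ has a density $g$ with respect to $\pi$, and
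\[
g\le m^{mn}(2m/\omega)^s\le\tfrac12\exp(n^5).
\]
Take $f=(g+n^{-3})/(\PP[\Omega]+n^{-3})$.
\end{proof}

\section{A Log-Sobolev Inequality for Tables}\label{SecLSI}

Write $\Ent(f)=\E[f\log f]-\E f\log\E f$. A probability measure on a Euclidean space satisfies $\mathrm{LSI}(\Lambda)$ if $\Ent(g^2)\le2\Lambda\E|\nabla g|^2$ for all smooth $g$. We use the following standard facts \cite[Chapter 5]{BGL14}. A density $\exp(-\Phi)$ on a convex set, with $\nabla^2\Phi\ge I/\Lambda$, satisfies $\mathrm{LSI}(\Lambda)$. The inequality is preserved by products. Changing $\Phi$ by a bounded function multiplies $\Lambda$ by a bounded factor. Under $\mathrm{LSI}(\Lambda)$, every $1$-Lipschitz $g$ satisfies $\E\exp(\theta(g-\E g))\le\exp(\Lambda\theta^2/2)$.

We also need a converse, due to E.~Milman. Suppose that $\nu$ is log-concave, and that for every $1$-Lipschitz $g$ there is a number $g_0$ with
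\begin{equation}\label{EqMilman}
\nu(|g-g_0|>u)\le2\exp(-u^2/\Lambda)\qquad\text{for all }u>0 .
\end{equation}
Then $\nu$ satisfies $\mathrm{LSI}(C\Lambda)$ with $C$ absolute. Indeed, \cite[Theorem 1.1]{Milm10} gives a Gaussian isoperimetric inequality, which implies the log-Sobolev inequality \cite{Ledo04}.

Let $J$ be the table with all entries $1$, and define the convex set
\[
\Kc=\big\{x\in M_{m,n}:\ \|x\|_\infty\le K,\ \|x-J\|_{op}\le(1-K^{-8})\sqrt{mn}\big\}.
\]
If $x$ is good, then $xx^T/(mn)$ is a symmetric stochastic matrix with all entries at least $K^{-7}/(64m)$. Its second eigenvalue, which equals $\|x-J\|_{op}^2/(mn)$, is then at most $1-K^{-7}/64$. So $\mathcal G\subset\Kc$.

\begin{lemma}[Log-Sobolev Inequality]\label{LemmaLSI}
The uniform distribution on $\Kc$ satisfies $\mathrm{LSI}(CK^{34})$.
\end{lemma}

\begin{proof}
Let $Z$ be an $m$ by $n$ matrix of independent mean one exponentials. By Sinkhorn's theorem \cite{Sink67}, there is a unique representation
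\[
Z_{ij}=\rho_i\kappa_jx_{ij},\qquad x\in M_{m,n},\quad\rho_i,\kappa_j>0,\quad\textstyle\sum_i\rho_i=m .
\]
Let $D$ be the event that all $\rho_i$ and $\kappa_j$ lie in $[\frac12,2]$. We will transfer concentration from $Z$ to $\pi$. For square matrices, the Jacobian in Step 1 appears in \cite{CSBZ09}. For general results of the kind proved in Step 2, see \cite{Land20}.

\textit{Step 1: the law of $x$.} Let $\sigma_1,\dots,\sigma_m$ be the singular values of $(x-J)/\sqrt{mn}$. They satisfy $\sum_k\sigma_k^2\le\langle x^2\rangle\le\|x\|_\infty$. At $\rho=\kappa=1$, a perturbation $(u,v)$ of $(\rho,\kappa)$ changes the margins of $Z$ by $(nu+xv,\ x^Tu+mv)$, while perturbations of $x$ leave them fixed. So the Jacobian of $(x,\rho,\kappa)\mapsto Z$ at this point is a constant times
\[
\Theta(x)=\prod_k(1-\sigma_k^2).
\]
By scaling rows and columns, at a general point it is a constant times $\Theta(x)\prod_i\rho_i^{n-1}\prod_j\kappa_j^{m-1}$. Also $\sum Z_{ij}=m\sum_j\kappa_j+\rho^T(x-J)\kappa$. Hence, for a number $\chi=\chi(m,n)$,
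\begin{equation}\label{EqPush}
\PP[x\in\mathcal A,\ D]=\chi\int_{\mathcal A}\Theta(x)\,\Xi(x)\,\pi(dx),\qquad \Xi(x)=\E\exp\big(-\tilde\rho^{\,T}(x-J)\tilde\kappa\big).
\end{equation}
Here $\tilde\rho$ and $\tilde\kappa$ are independent, with densities proportional to $\prod\rho_i^{n-1}$ on $\{\sum\rho_i=m\}\cap[\frac12,2]^m$ and to $\prod\kappa_j^{m-1}\exp(-m\kappa_j)$ on $[\frac12,2]^n$.

The means of $\tilde\rho$ and $\tilde\kappa$ are constant vectors, which $x-J$ annihilates. So $\Xi\ge1$ by Jensen's inequality. The two vectors satisfy $\mathrm{LSI}(8/n)$ and $\mathrm{LSI}(8/m)$ respectively. With $N$ an independent standard Gaussian vector,
\begin{align*}
\Xi(x)&\le\E\exp\Big(\frac4m|(x-J)^T\tilde\rho|^2\Big)=\E\exp\Big(\sqrt{8/m}\ \tilde\rho^{\,T}(x-J)N\Big)\\
&\le\E\exp\Big(\frac{32}{mn}|(x-J)N|^2\Big).
\end{align*}
If $\|x\|_\infty\le K$ and all $\sigma_k^2\le\frac1{128}$, the right side equals $\prod_k(1-64\sigma_k^2)^{-1/2}$, which is at most $\exp(64K)$.

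\textit{Step 2: the normalization.} Let $R=ZZ^T/n$. With probability tending to one, the following hold uniformly in the indices. All row and column averages of $Z$ are $1+o(1)$; all $R_{ik}\ge\frac12$; all column averages of $Z_{ij}^2$ are at most $3$; and $\|Z\|_\infty\le3\log n$. The first three follow from moment bounds of a high fixed order, since $m\ge n^\epsilon$, and the last from a union bound. We may also assume that $\|Z-J\|_{op}=o(\sqrt{mn})$, since the square of $(Z-J)(Z-J)^T$ has expected trace $O(mn^2)$.

On this event, let $\rho_*=\rho_i$ be the smallest row factor, and put $u_k=\rho_*/\rho_k\in(0,1]$. The margin equations are
\[
\rho_k=\frac1n\sum_j\frac{Z_{kj}}{\kappa_j},\qquad\rho_*\kappa_j=\frac1m\sum_ku_kZ_{kj}.
\]
By Cauchy--Schwarz,
\[
1-o(1)\le\Big(\frac1n\sum_jZ_{ij}\Big)^2\le\frac{\rho_*}n\sum_jZ_{ij}\kappa_j=\frac1m\sum_kR_{ik}u_k .
\]
Since $\frac1m\sum_kR_{ik}=1+o(1)$ and $R_{ik}\ge\frac12$, the average of $1-u_k$ is $o(1)$. The second margin equation and Cauchy--Schwarz now give $\rho_*\kappa_j=1+o(1)$ for all $j$. The first then gives $\rho_k=(1+o(1))\rho_*$ for all $k$. As $\sum\rho_k=m$, all the factors are $1+o(1)$.

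Thus $D$ holds and $\|x\|_\infty\le K$. Also $|x_{ij}-Z_{ij}|\le o(1)Z_{ij}$, so $\|x-J\|_{op}=o(\sqrt{mn})$. Using \eqref{EqPush}, $\Theta\le1$ and the upper bound on $\Xi$, we find that $\chi\ge\frac12\exp(-64K)$. On $\Kc$ we have $\Theta\ge\exp(-K^8\sum\sigma_k^2)\ge\exp(-K^9)$. Therefore
\begin{equation}\label{EqDominate}
\pi(\mathcal A)\le\exp(K^{10})\,\PP[x\in\mathcal A,\ D]\qquad\text{for all }\mathcal A\subset\Kc .
\end{equation}

\textit{Step 3: scaling is Lipschitz.} Let $Z,Z'$ both lie in the set $\{x\in\Kc\}\cap D$, and put $w_{ij}=\log(\rho_i\kappa_j/\rho_i'\kappa_j')$. Then $|w_{ij}|\le\log16$. With entrywise operations, $|x\exp(w)-x'|\le4|Z-Z'|$. Write $w_{ij}=\bar w+u_i+v_j$, where $u$ and $v$ have mean zero. Then $w$ is orthogonal to $x-x'\in H$, and
\[
\sum x_{ij}w_{ij}^2=|w|^2+2u^T(x-J)v\ge K^{-8}|w|^2 ,
\]
because $2\sqrt{mn}\,|u||v|\le n|u|^2+m|v|^2\le|w|^2$. It follows that
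\begin{align*}
K^{-8}|w|^2&\le C\sum x_{ij}(\exp(w_{ij})-1)w_{ij}\\
&=C\sum(x_{ij}\exp(w_{ij})-x'_{ij})w_{ij}\le C|Z-Z'|\,|w| .
\end{align*}
So $|x-x'|\le4|Z-Z'|+CK|w|\le K^{10}|Z-Z'|$.

\textit{Step 4: concentration.} Let $g$ be $1$-Lipschitz on $\Kc$. Extend $Z\mapsto g(x)$ from $\{x\in\Kc\}\cap D$ to a $K^{10}$-Lipschitz function $\hat g$ on all matrices. That set lies in the cube $[0,4K]^{mn}$. Conditioned on the cube, $Z$ satisfies $\mathrm{LSI}(CK^2)$, as one sees by adding $u^2/K^2$ to the potential of each coordinate. Let $g_0$ be the conditional mean of $\hat g$. By \eqref{EqDominate} and $\pi(\Kc)\ge\frac12$,
\[
\pi\big(|g-g_0|>u\,\big|\,\Kc\big)\le\min\big\{1,\ 4\exp(K^{10}-u^2/K^{23})\big\}\le2\exp(-u^2/K^{34}).
\]
This is \eqref{EqMilman}, and the lemma follows.
\end{proof}

\section{Contraction of Entropy}\label{SecEntropy}

We now convert the log-Sobolev inequality into a statement about $2$ by $2$ moves. The main lemma is the following.

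\begin{lemma}[Entropy Contraction]\label{LemmaEntropy}
Let $f$ be a probability density with respect to $\pi$, with $|\log f|\le n^5$ and $\int_{\mathcal G^c}f\,d\pi\le n^{-20}$. Then
\[
\Ent(f)\le K^{150}\Big(mn\big(\Ent(f)-\Ent(Pf)\big)+n^{-14}\Big).
\]
\end{lemma}

We begin with some remarks on conditional entropy. Let $X\sim\pi$ be defined on a space carrying further random variables, and identify $f$ with $f(X)$. Put $\phi(u,w)=u\log(u/w)-u+w\ge0$. For an event $\Omega$ and a $\sigma$-algebra $\F$, define
\[
\Ent_\Omega(f|\F)=\inf_g\E[\phi(f,g);\Omega],
\]
where $g$ ranges over positive $\F$-measurable variables. The infimum is attained at $g=\E[f1_\Omega|\F]/\PP[\Omega|\F]$. This quantity increases with $\Omega$ and decreases with $\F$. We omit $\Omega$ when it is the whole space, and $\F$ when it is trivial.

\begin{lemma}[Restriction]\label{LemmaRestrict}
Assume $\E f=1$ and $|\log f|\le n^5$. If $\PP[\Omega|\F]$ takes values in $\{0\}\cup[1-\eta,1]$, where $\eta\le\frac12$, then
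\[
\Ent(f|\F)\le\Ent_\Omega(f|\F)+2n^5\E[f;\Omega^c]+2\eta .
\]
\end{lemma}

\begin{proof}
Take $g$ to be the minimizer above on $\Omega'=\{\PP[\Omega|\F]>0\}$, and $g=\exp(-n^5)$ elsewhere. Then $\phi(f,g)\le2n^5f+g1_{\Omega'}$. Conditioning on $\F$ gives $\E[g;\Omega'\setminus\Omega]\le\frac\eta{1-\eta}\E[f;\Omega]\le2\eta$.
\end{proof}

We also use the following estimate, which is the forward step in the analysis of the proximal sampler in \cite{CCSW22}. If the law of a random vector $X$ satisfies $\mathrm{LSI}(\Lambda)$, and $N$ is an independent standard Gaussian vector, then
\begin{equation}\label{EqNoise}
\Ent(f)\le\Big(1+\frac\Lambda{\sigma^2}\Big)\Ent(f\,|\,X+\sigma N).
\end{equation}
To recall the reason, $X+\sqrt tN$ satisfies $\mathrm{LSI}(\Lambda+t)$. By de Bruijn's identity, the entropy of $\E[f|X+\sqrt tN]$ therefore decays at rate at least $1/(\Lambda+t)$. Integrating and using the chain rule gives \eqref{EqNoise}. The bound remains true if $X+\sigma N$ is replaced by any function of $X+\sigma N$ and independent randomness, since this only increases the conditional entropy.

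Next we choose the moves along which noise will be added. Call a set $G$ of entries \textit{admissible} if every column has at least $K^{-7}m$ entries in $G$, and any three rows have at least $K^{-7}n$ \textit{common columns}, meaning columns in which all their entries lie in $G$. If $x$ is good, every set containing $\{e:x_e\ge\frac18\}$ is admissible. For a set $\B$ of blocks, define $W:\mathbb R^{\B}\to H$ by $W\xi=\sum_{B\in\B}\xi_Bv_B$.

\begin{lemma}[Sparse Sets of Moves]\label{LemmaFrame}
For each admissible $G$, there is a random set $\B$ of blocks such that:
\begin{enumerate}
\item each entry outside $G$ lies in exactly one block of $\B$;
\item each entry lies in at most $2K^{22}$ blocks of $\B$, so that $\|W\|_{op}\le3K^{11}$;
\item $WW^T\ge K^{-24}I$ on $H$;
\item $\PP[B\in\B]\le2K^{22}/(mn)$ for every block $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_G$ consist of the elements of $H$ supported on $G$. We first show that
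\begin{equation}\label{EqFrame}
\sum_{B\subset G}(z\cdot v_B)^2\ge\frac{mn}{CK^{21}}|z|^2\qquad\text{for all }z\in H_G .
\end{equation}
We use a random filling argument in the style of Gromov \cite{Grom10}. Choose a uniform row $o$. For each column $j$, choose a row $k_j$ with $(k_j,j)\in G$. For each row $i$, choose a common column $l_i$ of $o$ and $i$. For each entry $(i,j)$, choose a common column $g_{ij}$ of $o,i,k_j$. Each choice is uniform given the earlier ones. With $k=k_j$ and $g=g_{ij}$, put
\begin{align*}
T_{ij}&=v(i,k;j,g)+v(i,o;g,l_i)+v(o,k;g,l_k)\\
&=\ee_i\ee_j^T-\big[(\ee_i-\ee_o)\ee_{l_i}^T\big]-\big[\ee_k\ee_j^T+(\ee_o-\ee_k)\ee_{l_k}^T\big].
\end{align*}
The first bracket does not depend on $j$, and the second does not depend on $i$. Hence $z=\sum_{e\in G}z_eT_e$ for $z\in H_G$. For $e\in G$, each of the three terms of $T_e$ is either zero or $\pm v_B$ with $B\subset G$.

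Let $\nu(e,B)$ be the expected number of these three terms that equal $\pm v_B$. Taking expectations, we get $z=\sum_{B\subset G}\theta_Bv_B$ with $|\theta_B|\le\sum_e|z_e|\nu(e,B)$. Clearly $\sum_B\nu(e,B)\le3$. If $e=(i,j)$ is also chosen uniformly, each of the three index quadruples takes any given value with probability at most $K^{21}/(mn)^2$. So $\sum_e\nu(e,B)\le CK^{21}/(mn)$. By Cauchy--Schwarz, $|\theta|^2\le CK^{21}|z|^2/(mn)$. Since $|z|^2=\sum_B\theta_B(z\cdot v_B)$, a second use of Cauchy--Schwarz proves \eqref{EqFrame}.

Now include each block $B\subset G$ in $\B$ independently with probability $K^{22}/(mn)$. In addition, independently for each $e=(i,j)\notin G$, choose a uniform row $k$ with $(k,j)\in G$ and a uniform common column $l$ of $i$ and $k$. Include $B(e)=\{i,k\}\times\{j,l\}$. Its only entry outside $G$ is $e$, so (1) holds. It equals any given block with probability at most $K^{14}/(mn)$.

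The number of chosen blocks containing a given entry is a sum of independent indicators with mean at most $K^{22}$. So (2) holds with probability $1-o(1)$, by Chernoff's bound. We next use the matrix Chernoff bound \cite[Theorem 1.1]{Trop12}. It says that a sum of independent positive semidefinite $d$ by $d$ matrices, each of norm at most $4$, with total mean at least $\mu I$, is at least $\mu I/2$ except with probability $d\exp(-\mu/32)$. By \eqref{EqFrame}, it applies on $H_G$ with $\mu=K/C$. So, with probability $1-o(1)$,
\begin{equation}\label{EqSparse}
\sum_{B\in\B,\ B\subset G}v_Bv_B^T\ge I\quad\text{on }H_G .
\end{equation}
Condition on (2) and \eqref{EqSparse}. This at most doubles the inclusion probabilities, which gives (4).

Finally, let $z\in H$. Subtracting $\sum_{e\notin G}\pm z_ev_{B(e)}$ leaves some $z'\in H_G$ with $|z'|\le(1+3K^{11})|z|$. By \eqref{EqSparse}, $z'=W\theta'$ with $|\theta'|\le|z'|$. So $z=W\theta$ with $|\theta|\le K^{12}|z|$, which is equivalent to (3).
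\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaEntropy}]
Set $\sigma=K^{-1}$, $\tau=K^{-30}$ and $L=\log n$. We make three noisy observations of $X\sim\pi$. Below, $N$, $\xi$ and $N'$ are fresh standard Gaussian vectors of the appropriate dimensions.

\textit{The first observation locates the small entries.} Let $Y=X+\sigma N$. Apply Lemma \ref{LemmaRestrict} with $\Omega=\{X\in\Kc\}$ and trivial $\F$. Then apply \eqref{EqNoise} conditionally on this event, using Lemma \ref{LemmaLSI}. Since $\mathcal G\subset\Kc$, we get
\begin{equation}\label{EqFirst}
\Ent(f)\le K^{37}\Ent_{\{X\in\Kc\}}(f|Y)+n^{-14}\le K^{37}\Ent(f|Y)+n^{-14}.
\end{equation}
Let $G=\{e:Y_e\ge\frac1{10}\}$ if this set is admissible, and let $G$ be the set of all entries otherwise. Draw $\B$ from Lemma \ref{LemmaFrame}, independently of $X$ given $Y$. Then $\Ent(f|Y)=\Ent(f|Y,\B)$.

\textit{The second observation makes the chosen moves into coordinates.} Let $Y'=X+\tau W\xi$. Given $(Y,\B)$, the table $X$ has density proportional to $\exp(-|x-Y|^2/2\sigma^2)$ on $M_{m,n}$, so it satisfies $\mathrm{LSI}(\sigma^2)$. The new noise has covariance at least $\tau^2K^{-24}I$ on $H$. By \eqref{EqNoise},
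\begin{equation}\label{EqSecond}
\Ent(f|Y,\B)\le K^{83}\Ent(f|Y,\B,Y').
\end{equation}
Given $(Y,\B,Y')$, the table $X=Y'-\tau W\xi$ is a function of $\xi$. The density of $\xi$ is proportional to
\[
1\{Y'-\tau W\xi\ge0\}\exp\Big(-\frac{|\xi|^2}2-\frac{|Y-Y'+\tau W\xi|^2}{2\sigma^2}\Big),
\]
which satisfies $\mathrm{LSI}(1)$.

\textit{The third observation diagonalizes the quadratic form.} Let
\[
\Sigma=(I-\tau^2\sigma^{-2}W^TW)^{1/2},\qquad Y''=\Sigma\xi+N' .
\]
By Lemma \ref{LemmaFrame}(2), $\Sigma$ is well defined and $0\le\Sigma\le I$. So $Y''$ can be simulated from $\xi$ plus standard Gaussian noise. Let $\Oc$ be the $\sigma$-algebra generated by $(Y,\B,Y',Y'')$. By \eqref{EqNoise},
\begin{equation}\label{EqThird}
\Ent(f|Y,\B,Y')\le2\Ent(f|\Oc).
\end{equation}
Given $\Oc$, the density of $\xi$ is proportional to
\begin{equation}\label{EqPosterior}
1\{Y'-\tau W\xi\ge0\}\prod_{B\in\B}\exp(-\xi_B^2+z_B\xi_B),
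\end{equation}
where the $\Oc$-measurable vector $z$ is
\[
z=\Sigma Y''-\tau\sigma^{-2}W^T(Y-Y')=\xi+\Sigma N'-\tau\sigma^{-1}W^TN .
\]

\textit{The remaining constraints separate.} Let $\Omega_0\in\Oc$ be the event that the following three conditions hold:
\begin{enumerate}
\item[(a)] $Y'_e\ge\frac1{20}$ for all $e\in G$;
\item[(b)] $\|z\|_\infty\le6L$;
\item[(c)] $Y'-\tau W\xi^0\ge0$ for some $\xi^0\in[-L,L]^{\B}$.
\end{enumerate}
Put $\Omega=\Omega_0\cap\{\|\xi\|_\infty\le10L\}$. Note that $\|\xi\|_\infty\le10L$ implies $\|\tau W\xi\|_\infty\le20LK^{-8}\le\frac1{100}$.

Suppose that $X$ is good and that all coordinates of $N$, $\xi$ and $\Sigma N'$ are at most $L$ in absolute value. Then $\|Y-X\|_\infty\le\frac1{100}$, so $\{e:Y_e\ge\frac1{10}\}$ is admissible, and $\Omega$ holds. Gaussian tail bounds, applied conditionally on $X$, therefore give $\E[f;\Omega^c]\le2n^{-20}$.

Now fix observations in $\Omega_0$. By Lemma \ref{LemmaFrame}(1), each constraint in \eqref{EqPosterior} that comes from an entry outside $G$ involves only one coordinate of $\xi$. Together, these constraints confine each $\xi_B$ to an interval $I_B$, which meets $[-L,L]$ by (c). By (a), the constraints that come from entries of $G$ hold on the whole cube $[-10L,10L]^{\B}$. Hence, given $\Oc$ and $\Omega$, the coordinates of $\xi$ are independent.

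To bound $\PP[\Omega|\Oc]$, let $\nu$ be the product of the normalized densities $\exp(-\xi_B^2+z_B\xi_B)$ on $I_B$. By (b), each factor has its mode in $[-3L,3L]$. By strong log-concavity, it gives mass at most $2\exp(-u^2)$ to points farther than $u$ from the mode. So $\nu$ gives the cube mass at least $1-n^{-20}$. The law \eqref{EqPosterior} is $\nu$ conditioned on a set containing the cube. Thus $\PP[\Omega|\Oc]\ge1-n^{-20}$ on $\Omega_0$, and it vanishes off $\Omega_0$. Lemma \ref{LemmaRestrict} gives
\begin{equation}\label{EqFourth}
\Ent(f|\Oc)\le\Ent_\Omega(f|\Oc)+n^{-14}.
\end{equation}

\textit{Tensorization.} Under a product measure, entropy is at most the sum of the expected entropies in the separate coordinates. Changing $\xi_B$ moves $X$ along $v_B$, so $P_Bf(X)$ does not depend on $\xi_B$. We may therefore use it as the test function $g$ for that coordinate. By Lemma \ref{LemmaFrame}(4), which holds conditionally on $X$,
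\begin{align*}
\Ent_\Omega(f|\Oc)&\le\sum_B\E\big[\phi(f,P_Bf);\ B\in\B\big]\\
&\le\frac{2K^{22}}{mn}\sum_B\big(\Ent(f)-\Ent(P_Bf)\big)\\
&\le K^{22}mn\big(\Ent(f)-\Ent(Pf)\big).
\end{align*}
The last line uses the convexity of entropy and the fact that there are at most $(mn)^2/4$ blocks. Combining this with \eqref{EqFirst}, \eqref{EqSecond}, \eqref{EqThird} and \eqref{EqFourth} proves the lemma.
\end{proof}

We can now prove the upper bound in Theorem \ref{ThmTables}. Take $f$ and $t_3$ from Lemma \ref{LemmaDensity}. Put $f_s=P^sf$ and $s_*=\lceil mn^{1+\epsilon}\rceil$. Then
\[
t_3+s_*\le Cmn(\|x\|_\infty+n^\epsilon)\le n^4 .
\]
Since $P$ is a reversible Markov kernel, $|\log f_s|\le n^5$ and
\begin{equation}\label{EqCompare}
f_s\pi\le\mathcal L(X_{t_3+s})+n^{-3}\pi .
\end{equation}
By Lemma \ref{LemmaGood}, each $f_s$ with $s\le s_*$ satisfies the assumptions of Lemma \ref{LemmaEntropy}. Since $K^{150}=n^{\epsilon/2}$, that lemma gives
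\[
\Ent(f_{s+1})-n^{-13}\le\Big(1-\frac1{mn^{1+\epsilon/2}}\Big)\big(\Ent(f_s)-n^{-13}\big).
\]
Hence $\Ent(f_{s_*})\le n^{-13}+n^5\exp(-n^{\epsilon/2})$, and Pinsker's inequality gives $\|f_{s_*}\pi-\pi\|_{TV}\le n^{-6}$. By \eqref{EqCompare}, the law of $X_{t_3+s_*}$ is within $n^{-3}$ of $f_{s_*}\pi$. The distance to stationarity is nonincreasing in time, so the upper bound follows. \qed

\section{Lower Bounds}

By \eqref{EqMove} and \eqref{EqMeans}, the amount $U^-$ that an entry loses in one update satisfies
\begin{equation}\label{EqLoss}
\E_eU^-\le\tfrac12\E_ed\le1,\qquad\E_e(U^-)^2\le m\,\E_ed\le2m .
\end{equation}
By symmetry, every entry has mean $1$ under $\pi$. Write $M=\|x\|_\infty$, and let $T\le\frac1{40}mn(M+\log n)$.

First suppose that $M\ge\log n$, and choose $e$ with $x_e=M$. The expected total loss of this entry by time $T$ is at most $hT\le M/5$. So it is still at least $M/2$ with probability at least $\frac35$. This event has probability at most $2/M$ under $\pi$, so the distance is at least $\frac12$.

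Next suppose that $M<\log n$, so that $hT\le\frac15\log n$. The expected number of entries that have never been updated is $mn(1-h)^T$, which tends to infinity. Two given entries lie in the chosen block together with probability at most $2h/m$. So both are untouched with probability at most
\[
(1-2h+2h/m)^T=(1+o(1))(1-h)^{2T}.
\]
By Chebyshev's inequality, some entry still has its initial value with probability $1-o(1)$. This event has probability zero under $\pi$.

Finally, let $x$ be a vertex and let $T\le m^2n/16$. The support $S$ of $x$ has at most $m+n-1\le2n$ entries. Let $\Lambda_t$ be the total loss of these entries up to time $t$, divided by $mn$. By \eqref{EqLoss}, each increment of $\Lambda_t$ has conditional mean at most $2h/m$ and conditional second moment at most $16h/(mn)$. Since $hT\le m/4$, the compensator of $\Lambda_T$ is at most $\frac12$, and its martingale part has variance at most $4/n$. So $\PP[\Lambda_T>\frac34]\le64/n$.

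Thus, with probability at least $1-64/n$, the set $S$ still carries a quarter of the total mass at time $T$. By Markov's inequality, this event has probability at most $8/m$ under $\pi$. The distance is therefore at least $1-72/m$. This completes the proofs of Theorems \ref{ThmTables} and \ref{ThmBirkhoff}. \qed

\end{document}
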